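\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\Roman{enumi}}
\newcommand{\defi}{\stackrel{\textup{\tiny def}}{=}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\begin{document}
\title[Local realization of Schur multipliers]
{Local realization of Schur multipliers: trees, graphs and property A}
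\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 47A48, 93B28; Secondary: 51F30, 05C05.}
\keywords{Schur multiplier, system realization, passive network, homogeneous tree, property A.}

\begin{abstract}
We ask when a causal contraction on a graph is the transfer operator of a
network of passive components, each communicating only with its neighbors.
Every Schur multiplier has such a realization if and only if the graph is a
tree. On a graph of bounded degree, all strict Schur multipliers that spread
slowly enough have one if and only if the graph has Yu's property A. In finite
Assouad--Nagata dimension a constant reduction of speed suffices, and on graphs
with $N$ nodes the optimal reduction is of order $\log N$. Neither stationarity
nor finite memory is assumed.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

The subject of this paper is the state space realization of contractions
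\begin{equation}\label{S}
S:\ell_2(X\times\ZZ,\cU)\longrightarrow\ell_2(X\times\ZZ,\cY),
\end{equation}
where $X$ is the set of nodes of a graph $G$, the second variable is time, and
$\cU,\cY$ are Hilbert spaces. A system theory on the homogeneous tree was
proposed by Benveniste, Nikoukhah and Willsky \cite{BNW}, and its
non-stationary Schur analysis is due to Alpay, Dijksma and Volok \cite{ADV}.
Operators whose influence spreads through space at finite speed are a standard
model in distributed control \cite{BV}.

It is useful to start with a single node. A stationary causal contraction is
then a Schur function, and the theory of de Branges and Rovnyak \cite{dBR}
writes it as
\begin{equation}\label{classical}
s(z)=D+zC(I-zA)^{-1}B,\qquad
\left\|\begin{pmatrix}A&B\\C&D\end{pmatrix}\right\|\le1.
\end{equation}
Thus a system which is passive when observed from outside can be built so as to
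be passive inside. The same is true without stationarity \cite{DV}, and
\cite{ADV} gives a version for the homogeneous tree. In that version the state
lies in a single de Branges--Rovnyak space of operators on the whole tree. No
part of the state belongs to a particular node.

Here we require that the state be distributed over the graph. A \emph{local
realization} of \eqref{S} consists of a contraction at every node and every
edge, each exchanging signals only with its neighbors. The resulting transfer
operator is a contraction that propagates at speed at most one. We call any
operator with these two properties a \emph{Schur multiplier}, and we ask whether
the two properties suffice. When $G=\ZZ$ and $S$ is invariant under all
translations, $S$ is an even Schur function on the bidisk. The answer is then
positive by the theorems of And\^o and Agler \cite{Ando,Agler}. On the lattice
$\ZZ^3$ one meets the failure of von Neumann's inequality in three variables
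\cite{Var}; see Remark \ref{lattice}.

The answer turns out to be governed by the geometry of $G$, in three ways.
\begin{enumerate}
\item Every Schur multiplier has a local realization if and only if $G$ is a
tree. On an infinite tree, a boundary point determines a canonical realization
with unitary components (Theorem \ref{tree}).
\item Let $G$ have bounded degree. Then $G$ has Yu's property A if and only if,
for every $\eta>0$, there is a function $\varphi(n)\to\infty$ such that every
Schur multiplier of norm at most $1-\eta$ which travels at most $\varphi(n)$
steps in time $n$ has a local realization. Without property A this fails even
for arbitrarily small norms (Theorem \ref{main}).
\item In finite Assouad--Nagata dimension one can take
$\varphi(n)=\lfloor n/\lambda\rfloor$ with a constant $\lambda$. This covers
all lattices and all planar graphs. For graphs with $N$ nodes, $\lambda$ of
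order $\log N$ is sufficient and in general necessary (Theorem \ref{linear}).
\end{enumerate}
The function $\varphi$ does not depend on $S$, whose memory may be infinite. The
main difficulty is that every time scale then contributes an error, and the
errors must be summed without loss. We do this by a multiscale decomposition in
which each error is bilinear in the energy lost at its own scale (Theorem
\ref{factor}). As in \eqref{classical}, the state spaces may be infinite
dimensional.

Several earlier works are close to ours. Realization on a graph without the
requirement of passivity is studied in \cite{LKR}, and local dissipativity of a
given acyclic network in \cite{JN}. Arrighi, Nesme and Werner \cite{ANW}
decompose one step of a causal unitary quantum evolution into local gates. On
the polydisk, Hartz \cite{Hartz} bounds the loss in von Neumann's inequality by
a power of the logarithm of the degree. He also shows that the loss tends to one
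when a fixed polynomial is multiplied by high powers of a suitable monomial. Our
construction on trees extends the method of scattering subspaces, developed for
the bidisk by Ball, Sadosky and Vinnikov \cite{BSV} and by Bickel and Knese
\cite{BK}. For the necessity of property A we follow the scheme by which Deng
and Tian \cite{DT} proved that the maximal and reduced uniform Roe algebras
differ in its absence. The additional step is to turn their locally positive
kernels into obstructions to realization.

The sections are arranged as follows. Section \ref{s2} introduces local systems.
Section \ref{s3} gives a criterion for realizability in terms of
representations, and Section \ref{s4} contains the multiscale factorization of
these representations. Property A is the subject of Section \ref{s5}, and
constant speeds are treated in Section \ref{s6}. The last section is devoted to
trees.

\section{Causal operators and local systems}\label{s2}

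Throughout, $G$ is a connected, locally finite, simple graph with at least one
edge. Edges are segments of length one, so that $\dist$ is also defined for
their midpoints. The closed ball of radius $R$ in $X$ is denoted by $B(x,R)$.

An \emph{event} is a pair $(x,t)$, where either $x\in X$ and $t\in\ZZ$, or $x$
is the midpoint of an edge and $t\in\ZZ+\frac12$. A \emph{wire} leads from the
event $(x,t)$ to the event $(y,t+\frac12)$ whenever $\dist(x,y)=\frac12$. The
finite sets of wires entering and leaving an event $r$ are $\In(r)$ and
$\Out(r)$. We write $p\preceq q$ if $q$ can be reached from $p$ along wires.
Equivalently,
\[
(x,t)\preceq(y,s)\quad\Longleftrightarrow\quad\dist(x,y)\le s-t.
\]
We put $\cU_r=\cU$, $\cY_r=\cY$ for an event $r$ at a node, and
$\cU_r=\cY_r=\{0\}$ for an event on an edge. The blocks of a bounded operator
\eqref{S} are written $S(q,p):\cU_p\to\cY_q$.

\begin{definition}
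A \emph{front} is a nondecreasing function $\varphi:\ZZ_+\to\ZZ_+$ with
$\varphi(n)\le n$. The operator $S$ \emph{has front} $\varphi$ if
\[
S\big((y,s),(x,t)\big)=0\quad\text{unless}\quad s\ge t\ \text{ and }\
\dist(x,y)\le\varphi(s-t).
\]
A \emph{Schur multiplier} is a contraction with front $\varphi(n)=n$. It is
\emph{stationary} if it commutes with the time shift $z$, and \emph{scalar} if
$\cU=\cY=\mathbb C$.
\end{definition}

\begin{definition}
A \emph{local system} consists of a Hilbert space $\cX_w$ for each wire and a
contraction
\[
V_r:\cU_r\oplus\bigoplus_{w\in\In(r)}\cX_w\longrightarrow
\cY_r\oplus\bigoplus_{w\in\Out(r)}\cX_w
\]
for each event. It is \emph{stationary} if these data do not depend on time.
\end{definition}

Let $u$ be a finitely supported input. Starting from zero signals in the remote
past, the equations
\begin{equation}\label{system}
\big(y(r),(\xi_w)_{w\in\Out(r)}\big)=V_r\big(u(r),(\xi_w)_{w\in\In(r)}\big)
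\end{equation}
determine the signals $\xi_w$ and the output $y$ recursively. Adding the
inequalities which express that the $V_r$ are contractions gives
$\|y\|\le\|u\|$. Hence the transfer operator $u\mapsto y$ is a Schur multiplier,
and we call the system a \emph{local realization} of it. In the stationary case
\[
S(z)=D+zC(I-z\Sigma A)^{-1}\Sigma B,
\]
where the contraction $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$
is a direct sum over the nodes and the contraction $\Sigma$ is a direct sum over
the edges.

\section{Representations and the realization criterion}\label{s3}

\begin{definition}
A \emph{representation} $\rho$ assigns a Hilbert space $H_p$ to each event and a
contraction $\rho(q,p):H_p\to H_q$ to each pair $p\preceq q$, so that
\[
\rho(p,p)=I,\qquad\rho(r,q)\rho(q,p)=\rho(r,p).
\]
It is \emph{finite} if $\bigoplus H_p$ is finite dimensional. For a Schur
multiplier $S$, we denote by $S\otimes\rho$ the operator with blocks
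$S(q,p)\otimes\rho(q,p)$ for $p\preceq q$, and zero otherwise.
\end{definition}

\begin{theorem}\label{criterion}
The following are equivalent for a Schur multiplier $S$:
\begin{enumerate}
\item $S$ has a local realization.
\item $\|S\otimes\rho\|\le1$ for every representation $\rho$.
\item $\|S\otimes\rho\|\le1$ for every finite representation $\rho$.
\end{enumerate}
If they hold and $S$ is stationary, the realization can be chosen stationary.
\end{theorem}

The proof adapts Agler's separation argument \cite{Agler}; compare also
\cite{Knese}. We isolate it in a lemma. Let $E_r$ and $Q_r$ be the orthogonal
projections onto the inputs supported in $\{r\}$ and in $\{p:p\preceq r\}$, and
put $S_ru=(Su)(r)$.

\begin{lemma}\label{storage}
If {\rm(III)} holds, there are operators $0\le\Pi_w\le I$ on
$\ell_2(X\times\ZZ,\cU)$ such that, for every event $r$, we have
$\Pi_w=Q_r\Pi_wQ_r$ for $w\in\Out(r)$ and
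\begin{equation}\label{KYP}
S_r^*S_r+\sum_{w\in\Out(r)}\Pi_w\le E_r+\sum_{w\in\In(r)}\Pi_w.
\end{equation}
\end{lemma}

\begin{proof}
Fix a finite dimensional subspace $\cU'\subset\cU$ and a finite set $\Omega$ of
events which is convex for the order $\preceq$. We first solve the problem for
$r\in\Omega$, using only the wires inside $\Omega$ and the $\cU'$-valued inputs
supported in $\Omega$. Let $\mathcal P_r$ be the range of $Q_r$ on these inputs.
Consider the cone of all families
\[
\Big(N_r+\sum_{w\in\Out(r)}\Pi_w-\sum_{w\in\In(r)}\Pi_w\Big)_{r\in\Omega},
\]
where $N_r$ and $\Pi_w$, $w\in\Out(r)$, are positive operators on
$\mathcal P_r$. By induction on time, such a family vanishes only when all $N_r$
and $\Pi_w$ vanish. Therefore the cone is closed.

Suppose that it does not contain $(E_r-S_r^*S_r)_r$. Separation gives operators
$\Lambda_r\ge0$ on $\mathcal P_r$ with
\begin{equation}\label{sep}
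\sum_r\trace(\Lambda_rS_r^*S_r)>\sum_r\trace(\Lambda_rE_r),
\end{equation}
and with $Q_p\Lambda_rQ_p\le\Lambda_p$ whenever a wire leads from $p$ to $r$. By
convexity of $\Omega$ the last inequality holds for all $p\preceq r$ in
$\Omega$. Let $F_r$ be the restriction of $\Lambda_r^{1/2}$ to
$L_r=\ran\Lambda_r$. It is injective, so there are unique contractions
$c(p,r):L_r\to L_p$ with $Q_pF_r=F_pc(p,r)$. Uniqueness gives
$c(p,q)c(q,r)=c(p,r)$. With $g_p=E_pF_p$, the inequality \eqref{sep} reads
\[
\sum_r\Big\|\sum_{p\preceq r}S(r,p)\,g_p\,c(p,r)\Big\|_2^2>\sum_p\|g_p\|_2^2
\]
in the Hilbert--Schmidt norm. Let $H_p$ be the dual space of $L_p$, let
$\rho(r,p)$ be the transpose of $c(p,r)$, and put $H_p=\{0\}$ outside $\Omega$.
Since $\Omega$ is convex, $\rho$ is a finite representation. Viewing $g_p$ as an
element of $\cU_p\otimes H_p$, we obtain $\|(S\otimes\rho)g\|>\|g\|$, contrary
to (III).

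Hence \eqref{KYP} is solvable on $\Omega$. Adding these inequalities over all
$r\preceq r_0$ shows that $\Pi_w\le I$ for $w\in\Out(r_0)$. Extend the $\Pi_w$
by zero, let $\Omega$ and $\cU'$ increase, and take a cluster point in the weak
operator topology. Each inequality \eqref{KYP} has finitely many terms and
passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume (I). At each event $p$ apply $V_p\otimes I_{H_p}$, followed by
$I\otimes\rho(q,p)$ on the wire from $p$ to $q$. These maps are contractions.
Every path between two given events contributes the same operator $\rho$, so the
new system has transfer operator $S\otimes\rho$. This gives (II), and (II)
contains (III).

Assume (III), take the $\Pi_w$ of Lemma \ref{storage}, and let $\cX_w$ be the
closure of $\ran\Pi_w^{1/2}$. By \eqref{KYP}, the rule
\[
\big(u(r),(\Pi_w^{1/2}u)_{w\in\In(r)}\big)\longmapsto
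\big(S_ru,(\Pi_w^{1/2}u)_{w\in\Out(r)}\big)
\]
defines a contraction. Extend it by zero on the orthogonal complement of its
domain to get $V_r$. For finitely supported $u$, the signals
$\xi_w=\Pi_w^{1/2}u$ vanish in the remote past and satisfy \eqref{system} with
$y=Su$. This gives (I).

Finally, the families $(\Pi_w)$ in Lemma \ref{storage} form a compact convex
set. If $S$ is stationary, the time shift maps this set to itself and has a
fixed point by the Markov--Kakutani theorem. The corresponding system is
stationary.
\end{proof}

\section{The multiscale factorization of representations}\label{s4}

The geometry of $G$ enters through the following notion.

\begin{definition}
An \emph{$(\ell,R,\delta)$-averaging} is a family $(\mu_x)_{x\in X}$ of
probability measures on $X$ such that, for each $y\in X$, the function
\[
\nu_y(b)\defi\max_{x\in B(y,\ell)}\mu_x(b)
\]
is supported in $B(y,R)$ and has sum at most $1+\delta$.
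\end{definition}

\begin{theorem}\label{factor}
Let $M\ge64$ be an even integer, let $0<\delta\le1$, and let $\varphi$ be a
front. Assume that
\begin{equation}\label{hyp}
G\text{ has a }\big(\varphi(2M^{j+1}),\tfrac14M^{j-1},\delta\big)
\text{-averaging for every }j\ge0.
\end{equation}
Then for every finite representation $\rho$ there are a Hilbert space $\cK$ and
operators $\alpha_p,\beta_p:H_p\to\cK$, $p\in X\times\ZZ$, such that
\begin{equation}\label{normbound}
\sup_p\|\alpha_p\|\cdot\sup_q\|\beta_q\|\le1+16M^{-1/2}+6\delta,
\end{equation}
and $\rho(q,p)=\beta_q^*\alpha_p$ whenever $p=(x,t)$, $q=(y,s)$, $s\ge t$ and
$\dist(x,y)\le\varphi(s-t)$.
\end{theorem}

Two lemmas precede the proof. Along a totally ordered set of events, $\rho$ is
the covariance of a Markov process. We shall observe this process on coarser and
coarser time grids, as in the midpoint construction used for multiscale models
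in \cite{LKWT}.

Let $\Gamma$ be a chain, that is, a totally ordered set of events. There is a
Hilbert space $\cM(\Gamma)$ spanned by isometric copies of the $H_p$,
$p\in\Gamma$, in which
\[
\ip{h}{k}=\ip{\rho(q,p)h}{k},\qquad h\in H_p,\ k\in H_q,\ p\preceq q.
\]
This is Sz.-Nagy's construction. List the events of $\Gamma$ with nonzero spaces
as $p_1\prec\dots\prec p_n$. Let $D_i$ be the defect operator of
$\rho(p_{i+1},p_i)$ and $D_n=I$, and send $h\in H_{p_m}$ to the vector with
coordinates $D_i\rho(p_i,p_m)h$ for $i\ge m$ and zero for $i<m$. If
$\Gamma'\subset\Gamma$, then $\cM(\Gamma')$ is a subspace of $\cM(\Gamma)$.

Let $p$ belong to an order interval $I=[a,a']$ and let $h\in H_p$. We denote by
$h_I$ the orthogonal projection of $h$ onto $\cM(\{a,a'\})$ in
$\cM(\{a,p,a'\})$. The vector $h_I$ belongs to $\cM(\Gamma)$ for every chain
$\Gamma$ containing $a$ and $a'$, whether or not $p$ can be added to $\Gamma$.

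\begin{lemma}\label{markov}
Let $p\in I=[a,a']$, $h\in H_p$, and let $J=[c,c']$.
\begin{enumerate}
\item If $r\succeq a'$ or $r\preceq a$, then $\ip{h_I}{k}=\ip{h}{k}$ for all
$k\in H_r$.
\item If $I\subset J$, then $h_J$ is the projection of $h_I$ onto
$\cM(\{c,c'\})$. In particular, $\|h_J\|\le\|h_I\|$.
\item If $a'\preceq c$, $q\in J$ and $k\in H_q$, then
$\ip{h_I}{k_J}=\ip{\rho(q,p)h}{k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r\succeq a'$, the vector $k-\rho(r,a')^*k$ is orthogonal to $H_a$, $H_p$ and
$H_{a'}$. If $r\preceq a$, the same is true of $k-\rho(a,r)k$. In both cases $k$
can be replaced by a vector of $\cM(\{a,a'\})$, which proves (I). Statement (II)
follows from (I). In (III), the vectors $h_I$ and $g=\rho(c,p)h\in H_c$ have the
same inner products with $H_c$ and $H_{c'}$, by (I). Hence
$\ip{h_I}{k_J}=\ip{g}{k_J}=\ip{g}{k}=\ip{\rho(q,p)h}{k}$.
\end{proof}

We now introduce the scales. For $j\ge0$ put $R_j=\frac14M^{j-1}$. For
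$\theta\in\ZZ$ put
\[
Z_0=\ZZ,\quad\sigma_0=0;\qquad
Z_j=\theta+\tfrac12M^j+M^j\ZZ,\quad\sigma_j=4M^{j-1}\quad(j\ge1).
\]
Let $p=(x,t)\in X\times\ZZ$ and $b\in B(x,R_j)$. Define
\[
I_j(p)=I_j(p;b,\theta)\defi[(b,t^-),(b,t^+)],
\]
where $t^-$ is the largest element of $Z_j$ not exceeding $t-\sigma_j$, and
$t^+$ is the smallest element of $Z_j$ not less than $t+\sigma_j$. This interval
contains $p$, and $I_0(p)=\{p\}$. For $h\in H_p$ set
\[
e_j(h)\defi\max_{b,\theta}\|h_{I_j(p;b,\theta)}\|^2,\qquad
g_j(h)\defi e_j(h)-e_{j+2}(h).
\]

We have $R_j+R_{j+1}\le M^j/2$ and $\sigma_{j+1}=4M^j$. Therefore, if
$b\in B(x,R_j)$ and $|t_1-t|,|t_2-t|\le3M^j$, the interval $J=[(b,t_1),(b,t_2)]$
is contained in $I_{j+1}(p;b',\theta')$ for \emph{every} admissible $b'$ and
$\theta'$. If $p\in J$, Lemma \ref{markov}(II) gives
\begin{equation}\label{nest}
\|h_J\|^2\ge e_{j+1}(h).
\end{equation}
This applies to $J=I_j(p)$. In particular, $e_j(h)$ is nonincreasing in $j$, and
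\begin{equation}\label{energy}
\sum_{j\ge0}g_j(h)\le2\|h\|^2.
\end{equation}

Below, $\mathbf E$ denotes the average over $\theta\in\{0,\dots,M^{j_*}-1\}$,
where $j_*$ is a fixed integer, and $\gamma\defi8M^{-1/2}\le1$.

\begin{lemma}\label{step}
Fix $j<j_*$ and $b,b'\in X$. Consider the events $p=(x,t)$ with
$x\in B(b,R_j)\cap B(b',R_{j+1})$, and form $I_j(p)$ with $b$ and $I_{j+1}(p)$
with $b'$. For each $\theta$ there are operators $A_p,B_p$ from $H_p$ into a
Hilbert space independent of $p$, such that for any two such events $p,q$ and
all $h\in H_p$, $k\in H_q$,
\begin{align}
\ip{A_ph}{B_qk}&=\ip{h_{I_j(p)}}{k_{I_j(q)}}
-\ip{h_{I_{j+1}(p)}}{k_{I_{j+1}(q)}},\label{diff}\\
\mathbf E\|A_ph\|^2,\ \mathbf E\|B_ph\|^2&\le
\mathbf E\big(\|h_{I_j(p)}\|^2-\|h_{I_{j+1}(p)}\|^2\big)+\gamma g_j(h).
\label{stepbound}
\end{align}
\end{lemma}

\begin{proof}
We may assume that there are such events, so that $\dist(b,b')\le M^j/2$. Put
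$\Gamma'=\{b'\}\times Z_{j+1}$ and $\Gamma=(\{b\}\times Z_j)\cup\Gamma'$. Then
$\Gamma$ is a chain. Indeed, $b=b'$ if $j=0$, while for $j\ge1$ the sets $Z_j$
and $Z_{j+1}$ are at distance $M^j/2$. In $\cM(\Gamma)$, let $P$ be the
projection onto $\cM(\Gamma')$. Split $\Gamma'$ into its even-numbered and
odd-numbered events, and let $P_0,P_1\le P$ be the corresponding projections.

Write $u=h_{I_j(p)}$, $u'=h_{I_{j+1}(p)}$ and $f=Pu-u'$. Since
$I_j(p)\subset I_{j+1}(p)$, Lemma \ref{markov}(I) shows that $f\perp H_r$ for
every $r\in\Gamma'$ which is not strictly between the endpoints of $I_{j+1}(p)$.
In particular, $f\perp u'$.

The events of $\Gamma'$ strictly between these endpoints are those with time in
$(t-4M^j,t+4M^j)$. There is at most one, and there is one for a proportion at
most $8/M$ of the $\theta$. If there is none, then $f=0$, and we put
$f_0=f_1=0$. If there is one, let $i$ be the parity class not containing it, and
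put $f_i=f$, $f_{1-i}=0$. In all cases
\[
f=f_0+f_1,\qquad f_i\in\ran(P-P_i).
\]

Define $v,v',\tilde f,\tilde f_i$ in the same way from $q$ and $k$. Then
\begin{align*}
\ip uv-\ip{u'}{v'}&=\ip{(I-P)u}{(I-P)v}+\ip{f}{Pv}+\ip{u'}{\tilde f}\\
&=\ip{(I-P)u}{(I-P)v}+\sum_{i=0}^1
\Big(\ip{f_i}{(P-P_i)v}+\ip{(P-P_i)u'}{\tilde f_i}\Big).
\end{align*}
Thus, with $\kappa^2=2M^{-1/2}$, the identity \eqref{diff} holds for
\begin{align*}
A_ph&=\big((I-P)u,\ \kappa^{-1}f_0,\ \kappa^{-1}f_1,\
\kappa(P-P_0)u',\ \kappa(P-P_1)u'\big),\\
B_qk&=\big((I-P)v,\ \kappa(P-P_0)v,\ \kappa(P-P_1)v,\
\kappa^{-1}\tilde f_0,\ \kappa^{-1}\tilde f_1\big).
\end{align*}

It remains to estimate the coordinates. By orthogonality and \eqref{nest},
\[
\|(I-P)u\|^2+\|f\|^2=\|u\|^2-\|u'\|^2\le g_j(h).
\]
Let $J$ be the smallest interval containing $I_{j+1}(p)$ whose endpoints belong
to the parity class $i$. Their times are within
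$\sigma_{j+1}+2M^{j+1}\le3M^{j+1}$ of $t$. By Lemma \ref{markov}(II) and
\eqref{nest}, both $\|P_iu\|^2$ and $\|P_iu'\|^2$ are at least
$\|h_J\|^2\ge e_{j+2}(h)$. Hence
\[
\|(P-P_i)u\|^2\le g_j(h),\qquad\|(P-P_i)u'\|^2\le g_j(h).
\]
Since $f$ vanishes outside a proportion $8/M$ of the $\theta$, and
$8M^{-1}\kappa^{-2}+2\kappa^2=\gamma$, we obtain \eqref{stepbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
Choose $j_*\ge1$ so that the times of the events with nonzero spaces differ by
less than $M^{j_*-1}$. Then $h_{I_{j_*}(p)}=0$ for all $p$ and $h\in H_p$. Let
$\mu^j_x,\nu^j_x$ come from the $j$-th averaging in \eqref{hyp}.

Let $\cK$ consist of the square integrable functions of
$(j,\theta,b,b',\omega,\omega')$ with values in the spaces of Lemma \ref{step}.
Here $0\le j<j_*$ and $b,b'\in X$ carry counting measure, $\theta$ carries the
uniform probability measure, and $\omega,\omega'\in(0,1]$ carry Lebesgue
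measure. For $p=(x,t)$ and $q=(y,s)$ put
\begin{align*}
\alpha_ph&=\mathbf 1\{\omega\le\mu^j_x(b),\ \omega'\le\mu_x^{j+1}(b')\}\,A_ph,\\
\beta_qk&=\mathbf 1\{\omega\le\nu^j_y(b),\ \omega'\le\nu_y^{j+1}(b')\}\,B_qk.
\end{align*}
The operators $A_p$ and $B_q$ are defined wherever the indicators are nonzero.

The first terms on the right of \eqref{stepbound} telescope after averaging in
$b$ and $b'$. Together with \eqref{energy} this gives
\[
\|\alpha_ph\|^2\le(1+2\gamma)\|h\|^2.
\]
The measure $\nu^j_y\times\nu_y^{j+1}$ exceeds $\mu^j_y\times\mu_y^{j+1}$ by a
positive measure of mass at most $3\delta$, and
$\mathbf E\|B_qk\|^2\le2g_j(k)$. Hence
\[
\|\beta_qk\|^2\le(1+2\gamma+12\delta)\|k\|^2,
\]
and \eqref{normbound} follows.

Now let $s\ge t$ and $\dist(x,y)\le\varphi(s-t)$, with $H_p$ and $H_q$ nonzero.
Write $G_j=\ip{h_{I_j(p)}}{k_{I_j(q)}}$, which is defined when $b$ is within
$R_j$ of both $x$ and $y$. For $j=0$ this forces $x=y$, and
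$G_0=\ip{\rho(q,p)h}{k}$. If $j\ge1$ and $s-t\ge2M^j$, then
$[t+\sigma_j,s-\sigma_j]$ meets $Z_j$. Lemma \ref{markov}(III) then gives
$G_j=\ip{\rho(q,p)h}{k}$ as well.

Let $m$ be the least $j\ge0$ with $s-t<2M^{j+1}$; then $m<j_*$. For $j<m$ the
difference \eqref{diff} vanishes, so the level $j$ contributes nothing to
$\ip{\alpha_ph}{\beta_qk}$. For $j\ge m$ we have
$\dist(x,y)\le\varphi(2M^{j+1})$, and hence $\mu^j_x\le\nu^j_y$ and
$\mu_x^{j+1}\le\nu_y^{j+1}$. The level $j$ therefore contributes
$\overline G_j-\overline G_{j+1}$, where
$\overline G_j=\mathbf E\sum_b\mu^j_x(b)G_j$. Since $\overline G_{j_*}=0$,
\[
\ip{\alpha_ph}{\beta_qk}=\overline G_m=\ip{\rho(q,p)h}{k}.\qedhere
\]
\end{proof}

\begin{corollary}\label{sufficient}
Let $0<\eta<1$, let $M$ be the least even integer not less than $(32/\eta)^2$,
and let $\delta=\eta/12$. If \eqref{hyp} holds, then every Schur multiplier with
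front $\varphi$ and norm at most $1-\eta$ has a local realization.
\end{corollary}

\begin{proof}
For a finite representation $\rho$, Theorem \ref{factor} gives
\[
S\otimes\rho=\Big(\bigoplus_qI\otimes\beta_q\Big)^*(S\otimes I_\cK)
\Big(\bigoplus_pI\otimes\alpha_p\Big).
\]
So $\|S\otimes\rho\|\le(1+\eta)(1-\eta)<1$, and Theorem \ref{criterion} applies.
\end{proof}

\section{Local realization and property A}\label{s5}

In this section the degrees of $G$ are bounded by $\Delta$. Property A was
introduced by Yu \cite{Yu}, and we use the equivalent form from \cite{HR}. The
graph has \emph{property A} if for all $\ell$ and $\varepsilon>0$ there are $R$
and probability measures $\mu_x$ supported in $B(x,R)$ such that
$\|\mu_x-\mu_y\|_1\le\varepsilon$ whenever $\dist(x,y)\le\ell$.

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item $G$ has property A.
\item For every $\eta\in(0,1)$ there is an unbounded front $\varphi$ such that
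every Schur multiplier with front $\varphi$ and norm at most $1-\eta$ has a
local realization, which is stationary if the multiplier is.
\item There are $K\ge1$ and an unbounded front $\varphi$ such that every scalar
stationary Schur multiplier with front $\varphi$ and norm at most $1/K$ has a
local realization.
\end{enumerate}
\end{theorem}

We rely on two known results. The first is due to Elek \cite[Theorem 1]{Elek}.
If $G$ does not have property A, there is $\varepsilon\in(0,1)$ with the
following property:
\begin{itemize}
\item[(E)] For every $R$ there is a nonempty finite subgraph $L$ of $G$ in which
every set $E$ of at most $R$ nodes is joined to its complement in $L$ by at
least $\varepsilon|E|$ edges.
\end{itemize}
The second is due to Marcus, Spielman and Srivastava \cite{MSS}.
\begin{itemize}
\item[(MSS)] The edges of a finite bipartite graph with degrees at most $d$,
$d\ge2$, can be given signs so that the signed adjacency matrix has norm at most
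$2\sqrt{d-1}$.
\end{itemize}
We also need two lemmas. The second is a variant of constructions of Kun
\cite{Kun} and of Deng and Tian \cite{DT}; we include the proof.

\begin{lemma}\label{kernel}
Let $T\ge1$ be an integer and let $X_0\subset X$ be finite. Let $k$ be a real
symmetric kernel on $X_0\times\{0,1\}$, equal to $1$ on the diagonal, which is
positive on $B\times\{0,1\}$ for every $B\subset X_0$ of diameter at most $T$.
Let $F$ be a matrix on $X_0$ with $F(y,x)=0$ for $\dist(x,y)>T$. If $z^TF$ has a
local realization, then
\[
\big\|\,[F(y,x)\,k((x,0),(y,1))]_{y,x}\,\big\|\le1.
\]
\end{lemma}

\begin{proof}
For an event $r=(a,t)$ put
\[
B_r=\{x\in X_0:\dist(x,a)\le\min(t,T-t)\}.
\]
If $p\preceq q$, every point of $B_p$ is within $T$ of every point of $B_q$. So
the union of the $B_r$ over a chain has diameter at most $T$. Let $H_r$ be the
Hilbert space spanned by vectors $k_v$, $v\in B_r\times\{0,1\}$, with Gram
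matrix $k$. For $p\preceq q$, let $\rho(q,p)$ be the orthogonal projection of
$H_p$ onto $H_q$ in the corresponding space over $B_p\cup B_q$.

Let $p\preceq q\preceq r$. If the time of $q$ is at most $T/2$, then
$B_p\subset B_q$. Otherwise $B_r\subset B_q$. In either case
$\rho(r,q)\rho(q,p)=\rho(r,p)$, so $\rho$ is a representation. Compress
$(z^TF)\otimes\rho$ to the unit vectors $k_{(x,0)}$ at time $0$ and $k_{(y,1)}$
at time $T$. The result is the matrix in the statement, and Theorem
\ref{criterion} applies.
\end{proof}

\begin{lemma}\label{girth}
Suppose that $G$ does not have property A, and let $D\ge4$. There is $\ell$ such
that for every integer $g\ge1$ one can find a nonempty finite set $X_0\subset X$
and a graph $Y$ on $X_0\times\{0,1\}$ with the following properties. Each edge
joins some $(x,0)$ to some $(y,1)$ with $\dist(x,y)\le\ell$. The degrees are at
most $9D$, there are at least $D|X_0|/2$ edges, and all cycles are longer
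than $g$.
\end{lemma}

\begin{proof}
Take $\varepsilon$ from (E), put $\zeta=1-\varepsilon^2/(4\Delta^2)$, and choose
$\ell$ with $D\zeta^\ell\le\frac12$. Given $g$, take $L$ from (E) with
$R=(\Delta+1)^{g\ell}$. Let $X_0$ be its set of nodes, $n=|X_0|$, and let
$\mathcal L$ be its Laplacian. The matrix $P=I-\mathcal L/(2\Delta)$ is
symmetric, stochastic and positive semidefinite.

Let $f$ be real and supported on at most $R$ nodes. Applying (E) to the level
sets of $f^2$, and then the Cauchy--Schwarz inequality, we get
\[
\varepsilon\|f\|^2\le\sum_{xy\in L}|f(x)^2-f(y)^2|
\le\ip{\mathcal Lf}{f}^{1/2}(2\Delta)^{1/2}\|f\|.
\]
Thus $\ip{Pf}{f}\le\zeta\|f\|^2$. A ball of radius $m\le g\ell$ has at most $R$
nodes, and so $P^m(x,y)\le\zeta^m$ for such $m$.

Join $(x,0)$ to $(y,1)$ with probability $DP^\ell(x,y)$, independently for all
pairs. The expected number of edges is $Dn$. The expected number of cycles of
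length $2i\le g$ is at most $D^{2i}\trace P^{2i\ell}\le4^{-i}n$, and the sum of
these bounds is at most $n$. Delete one edge from each such cycle. Delete also
every edge having an endpoint that met more than $8D$ other edges. By Markov's
inequality, the second rule affects a given edge with conditional probability at
most $\frac14$. On average at least $\frac34Dn-n\ge Dn/2$ edges remain, so some
outcome has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (I), and take $M,\delta$ as in Corollary \ref{sufficient}. The measures
in the definition of property A satisfy
$\sum_b\nu_y(b)\le1+(\Delta+1)^\ell\varepsilon$. Hence for every $\ell$ there is
an $(\ell,R(\ell),\delta)$-averaging with some finite $R(\ell)$, where $R(0)=0$.
The front
\[
\varphi(n)=\max\{\ell\le n:R(\ell)\le n/(8M^2)\}
\]
is unbounded and satisfies \eqref{hyp}. So (II) follows from Corollary
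\ref{sufficient} and Theorem \ref{criterion}. Clearly (II) implies (III).

Assume (III), and suppose that (I) fails. Fix $D>(48K)^2$ and take $\ell$ from
Lemma \ref{girth}. Choose $T\ge1$ with $\varphi(T)\ge\ell$. Put
$v=2(\Delta+1)^T$, choose $m$ with $2^m\ge v$, and take $X_0,Y$ from Lemma
\ref{girth} with $g=v^2m$. Sign the edges of $Y$ according to (MSS).

If two nodes of $Y$ are joined by a path of length $i\le m$, this path is
unique. Let $k_0$ on this pair be $2^{-i}$ times the product of the signs along
the path. On all other pairs let $k_0=0$.

Let $B\subset X_0$ have diameter at most $T$, so that $B\times\{0,1\}$ has at
most $v$ elements. The paths of length at most $m$ between these elements have
fewer than $g$ edges in total, so they form a forest. On a forest, the kernel
$2^{-\text{distance}}$ times the sign of the connecting path is positive: it is
the covariance of a Markov chain on each component. On $B\times\{0,1\}$ its
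entries differ from those of $k_0$ by at most $2^{-m}$. Since $v2^{-m}\le1$, the
kernel $k=\frac12(k_0+I)$ is positive there. On each edge of $Y$ it equals one
quarter of the sign.

Let $F(y,x)$ be $(6K\sqrt D)^{-1}$ times the sign of the edge from $(x,0)$ to
$(y,1)$, and zero if there is no such edge. By (MSS), $\|F\|\le1/K$. The
multiplier $z^TF$ has front $\varphi$, so it has a local realization. The matrix
in Lemma \ref{kernel} is $(24K\sqrt D)^{-1}$ times a zero-one matrix with
average row sum at least $D/2$. Hence $\sqrt D\le48K$, a contradiction.
\end{proof}

\section{Schur multipliers of constant speed}\label{s6}

We say that $S$ has \emph{speed} $1/\lambda$, where $\lambda\ge1$, if it has
front $\lfloor n/\lambda\rfloor$. The graph $G$ has \emph{Assouad--Nagata
dimension} at most $n$, with constant $c$, if for every $s>0$ the set $X$ has a
cover by sets of diameter at most $cs$ such that every set of diameter at most
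$s$ meets at most $n+1$ of them. This dimension is finite for doubling spaces,
in particular for all lattices \cite{LS}. It is also finite for every graph that
excludes a fixed finite minor, in particular for planar graphs \cite{Liu}.

\begin{theorem}\label{linear}
There is an absolute constant $C$ such that the following hold for $0<\eta<1$.
\begin{enumerate}
\item If $G$ has Assouad--Nagata dimension at most $n$ with constant $c$, then
every Schur multiplier of norm at most $1-\eta$ and speed $1/\lambda$ has a
local realization, provided that $\lambda\ge C(n+1)(c+1)\eta^{-5}$.
\item If $G$ has $N$ nodes, the same holds for
$\lambda\ge C\eta^{-5}\log(N/\eta)$.
\item For each $K\ge1$ there are $c_K>0$ and graphs of bounded degree, with
arbitrarily large numbers $N$ of nodes, on which for every
$1\le\lambda\le c_K\log N$ some scalar stationary Schur multiplier of norm at
most $1/K$ and speed $1/\lambda$ has no local realization.
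\end{enumerate}
\end{theorem}

\begin{proof}
Take $M,\delta$ as in Corollary \ref{sufficient}. Suppose that there are
$(\ell,a\ell,\delta)$-averagings for all $\ell\ge1$. Then \eqref{hyp} holds for
speed $1/\lambda$ as soon as $\lambda\ge8M^2a$. Since $M^2=O(\eta^{-4})$, it
suffices in (I) and (II) to estimate $a$. We use the two standard kinds of
partition of unity.

(I) Take a cover $\{U\}$ at the scale $s=12(n+1)\ell/\delta$, and choose points
$b_U\in U$. Put $f_U(x)=\max(0,s/4-\dist(x,U))$ and
$f(x)=\sum_Uf_U(x)\ge s/4$. Let $\mu_x$ assign the mass $f_U(x)/f(x)$ to $b_U$.
For $x\in B(y,\ell)$, only the sets meeting $B(y,s/2)$ contribute, and there are
at most $n+1$ of them. As the $f_U$ are $1$-Lipschitz,
\[
\sum_b\nu_y(b)\le\frac{f(y)+(n+1)\ell}{f(y)-(n+1)\ell}
\le\frac{1+\delta/3}{1-\delta/3}\le1+\delta.
\]
The support of $\nu_y$ lies in $B(y,(c+1)s)$. So $a=12(n+1)(c+1)/\delta$ will
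do.

(II) Put $\tau=\delta/(8\ell)$, $f_x(b)=e^{-\tau\dist(x,b)}$ and
$R=\tau^{-1}\log(4N/\delta)$. Let $\mu_x$ be the normalized restriction of $f_x$
to $B(x,R)$. The discarded mass is at most $\delta/4$, whereas $\|f_x\|_1\ge1$.
Hence, for $x\in B(y,\ell)$,
\[
\mu_x\le\frac{e^{2\tau\ell}}{1-\delta/4}\,\frac{f_y}{\|f_y\|_1}
\le(1+\delta)\frac{f_y}{\|f_y\|_1}.
\]
So $a=1+8\delta^{-1}\log(4N/\delta)$ will do.

(III) Fix an integer $\Delta>4K^2$. By the theorem of Erd\H os and Sachs
\cite{ES}, for each $g\ge3$ there is a $\Delta$-regular graph of girth at least
$g$ with at most $4\Delta^g$ nodes. A component of its bipartite double cover is
a connected, bipartite, $\Delta$-regular graph $G$ of girth at least $g$, with
$g\le N\le8\Delta^g$ nodes. Sign its edges by (MSS), and let $F$ be the signed
adjacency matrix divided by $2K\sqrt{\Delta-1}$.

Put $T=\lceil\lambda\rceil$. For a suitable $c_K$ and all large $g$, the
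inequality $\lambda\le c_K\log N$ implies $3T<g$. Let $k((x,i),(y,j))$ be the
sign of the geodesic from $x$ to $y$ if $\dist(x,y)\le T$, and zero otherwise.
In a set of diameter at most $T$, the three geodesics between any points $o,x,y$
form a tree. Fixing $o$, we see that $k$ is positive of rank one over this set.
The multiplier $z^TF$ has speed $1/\lambda$ and norm at most $1/K$. If it had a
local realization, Lemma \ref{kernel} would give $\Delta\le2K\sqrt{\Delta-1}$,
which is false.
\end{proof}

The powers of $\eta$ have not been optimized. We do not know a geometric
description of all the graphs on which a constant reduction of speed suffices.

\begin{remark}\label{lattice}
Some reduction of speed is needed even on $\ZZ^3$. Let $W_1,W_2,W_3$ be the unit
translations, let $f$ be a polynomial bounded by one on the tridisk, and put
$S=f(zW_1,zW_2,zW_3)$. Let $T_1,T_2,T_3$ be commuting contractions on $H$, and
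put $H_r=H$ for all events. To a wire pointing in the $i$-th positive direction
assign $I$ if it leaves a node and $T_i$ if it enters one. To the other wires
assign zero. This defines a representation with
$\|S\otimes\rho\|\ge\|f(T_1,T_2,T_3)\|$. By Theorem \ref{criterion}, $S/K$ can
have a local realization only if $\|f(T_1,T_2,T_3)\|\le K$. This fails in
general for $K=1$ by \cite{Var}, and for every $K$ according to the recent
preprint \cite{vN}. None of our proofs uses these facts.
\end{remark}

\section{The canonical realization on a tree}\label{s7}

On a tree no loss of norm or of speed occurs. As in \cite{BNW,ADV}, an infinite
tree is ordered by choosing a boundary point $\infty$, that is, a class of
infinite paths which eventually coincide. On the homogeneous tree, in the
notation of \cite{ADV}, the stationary Schur multipliers are the contractions
of the form
\[
S(z)=\sideset{}{'}\sum_{w_1,w_2}z^{|w_1|+|w_2|}\,w_1^*w_2\,S_{w_1,w_2}(z),
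\]
with analytic diagonal coefficients $S_{w_1,w_2}(z)$.

\begin{theorem}\label{tree}
Every Schur multiplier on $G$ has a local realization if and only if $G$ is a
tree. If $G$ is an infinite tree with a boundary point $\infty$, the realization
can be chosen so that all $V_r$ are unitary. Moreover, it can be chosen
invariant under every symmetry $(x,t)\mapsto(\psi(x),t+n)$ of $S$, where $\psi$
is an automorphism of $G$ fixing $\infty$.
\end{theorem}

We begin with the construction for an infinite tree. Complete the sum of the
input and output spaces, modulo null vectors, in the seminorm
\[
\big(\|u\|^2+2\operatorname{Re}\ip{Su}{y}+\|y\|^2\big)^{1/2}.
\]
The resulting space $\cK$ is the ambient space of the two-component de
Branges--Rovnyak model of $S$. It contains isometric copies of all $\cU_r$ and
$\cY_r$. The $\cU_r$ are mutually orthogonal, and so are the $\cY_r$. The
projection of $u\in\cU_p$ onto $\cY_q$ is $S(q,p)u$, so that $\cU_p\perp\cY_q$
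unless $p\preceq q$. For a set $N$ of events, $\cU(N)$ and $\cY(N)$ denote the
corresponding orthogonal sums.

Regard the midpoints as additional nodes. Each point $c$ then has a parent at
distance $\frac12$ in the direction of $\infty$, and its other neighbors $c_i$
are its children. The descendants of $c$ include $c$ itself. For an event
$p=(c,t)$ put $p_i^\pm=(c_i,t\pm\frac12)$, and consider the sets of events
\begin{align*}
W(p)&=\{(x,s):x\text{ is a descendant of }c,\ |s-t|\le\dist(x,c)\},\\
N^\pm(p)&=\{(x,s)\in W(p):s=t\pm\dist(x,c)\}.
\end{align*}
Directly from the definitions,
\begin{gather}
W(p)=N^+(p)\sqcup\bigsqcup_iW(p_i^-)=N^-(p)\sqcup\bigsqcup_iW(p_i^+),
\label{wedge}\\
N^\pm(p)=\{p\}\sqcup\bigsqcup_iN^\pm(p_i^\pm).\notag
\end{gather}
Let $\cK(p)$ be the closed span of $\cU(W(p))$ and $\cY(W(p))$.

For $i\ne j$, no event of $W(p_i^-)$ is comparable with an event of $W(p_j^-)$,
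and the same holds for $W(p_i^+)$ and $W(p_j^+)$. Furthermore, the events of
$N^+(p)$ follow $p$, while no event of $W(p_i^-)$ does. Similarly, the events of
$N^-(p)$ precede $p$, while no event of $W(p_i^+)$ does. Hence the sums in the
following definitions are orthogonal:
\begin{equation}\label{states}
\begin{split}
\cX^{\In}(p)&\defi\cK(p)\ominus
\Big(\cU(N^+(p))\oplus\bigoplus_i\cK(p_i^-)\Big),\\
\cX^{\Out}(p)&\defi\cK(p)\ominus
\Big(\cY(N^-(p))\oplus\bigoplus_i\cK(p_i^+)\Big).
\end{split}
\end{equation}
We attach $\cX^{\In}(p)$ to the wire entering $p$ from the parent of $c$, and
$\cX^{\Out}(p)$ to the wire leaving $p$ toward the parent of $c$. In this way
every wire receives exactly one subspace $\cX_w\subset\cK$.

\begin{lemma}\label{balance}\
\begin{enumerate}
\item For every event $p$ we have the equality of subspaces of $\cK$
\[
\cU_p\oplus\bigoplus_{w\in\In(p)}\cX_w=\cY_p\oplus\bigoplus_{w\in\Out(p)}\cX_w.
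\]
\item If the events $r$ and $q$ have the same time and $w\in\Out(r)$, then
$\cX_w\perp\cY_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(I) Let $\mathcal G$ be the orthogonal sum of the spaces $\cK((c',t))$ over the
grandchildren $c'$ of $c$. Applying \eqref{states} at $p$ and then at the
$p_i^\mp$, we get
\begin{align*}
\cK(p)&=\cX^{\In}(p)\oplus\cU_p\oplus\bigoplus_i
\Big(\cU(N^+(p_i^+))\oplus\cX^{\Out}(p_i^-)\oplus\cY(N^-(p_i^-))\Big)
\oplus\mathcal G,\\
\cK(p)&=\cX^{\Out}(p)\oplus\cY_p\oplus\bigoplus_i
\Big(\cY(N^-(p_i^-))\oplus\cX^{\In}(p_i^+)\oplus\cU(N^+(p_i^+))\Big)
\oplus\mathcal G.
\end{align*}
Removing the common summands gives (I).

(II) Either $\cX_w=\cX^{\Out}(p)$ with $p=r$, or $\cX_w=\cX^{\In}(p)$ with
$p=r_i^+$. Write $p=(c,t)$ and $q=(y,s)$, so that $s\le t$. Suppose that $y$ is
not a descendant of $c$. For $(x,s')\in W(p)$ we then have
$s-s'\le\dist(x,c)<\dist(x,y)$. So no event of $W(p)$ precedes or equals $q$,
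and $\cY_q\perp\cK(p)$.

Suppose that $y$ is a descendant of $c$. In the first case $q\in W(p)$, and
\eqref{wedge} shows that $\cY_q$ lies in the subspace removed in the definition
of $\cX^{\Out}(p)$. In the second case $s=t-\frac12$ and $y\ne c$, so that
$q\in W(p_j^-)$ for some $j$. Then $\cY_q$ lies in the subspace removed in the
definition of $\cX^{\In}(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Let $G$ be an infinite tree. Let $V_p$ be the identity map between the two
decompositions in Lemma \ref{balance}(I); it is unitary. Feed a single input
$u\in\cU_p$ into this system. By induction, for every time $s$ not earlier than
that of $p$,
\[
u=\sum_{r\text{ at times}\le s}y(r)
+\sum_{r\text{ at time }s}\ \sum_{w\in\Out(r)}\xi_w\qquad\text{in }\cK,
\]
where the sums are finite. Project onto $\cY_q$, with $q$ at time $s$. Lemma
\ref{balance}(II) gives $S(q,p)u=y(q)$, so the system realizes $S$. A symmetry
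of $S$ fixing $\infty$ induces a unitary operator on $\cK$ which permutes the
spaces \eqref{states}. This proves the invariance.

If $G$ is a finite tree, attach an infinite ray to it, extend $S$ by zero, and
apply the construction. Then fold the ray back and forth onto one edge of $G$.
Take direct sums over the events and wires that are identified, set the
additional inputs to zero, and discard the additional outputs. The result is a
local realization on $G$.

Finally, let $G$ contain a cycle $x_1,\dots,x_n$, $n\ge3$. We argue in the
manner of Parrott's example \cite{Parrott}. Let $W$ be the cyclic shift
$x_i\mapsto x_{i+1}$, extended by zero. Put $\omega=e^{\mathrm i\pi/(2n)}$ and
$a=2\cos(\pi/(2n))$. The eigenvalues of $\omega W+\overline\omega W^*$ on the
cycle are $2\cos((1+4j)\pi/(2n))$, so
\[
S=za^{-1}(\omega W+\overline\omega W^*)
\]
is a Schur multiplier. Attach $\mathbb C$ to the events $(x_i,0)$ and $(x_i,1)$,
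attach $\mathbb C^2$ to the edges of the cycle at time $\frac12$, and attach
zero to all other events. On the edge $x_ix_{i+1}$, let $(x_i,0)$ feed the first
coordinate and $(x_{i+1},0)$ the second. Let $(x_{i+1},1)$ read
$\overline\omega$ times the first coordinate, and $(x_i,1)$ read $\omega$ times
the second. This is a representation, and
$\|S\otimes\rho\|=a^{-1}\|W+W^*\|=2/a>1$. By Theorem \ref{criterion}, $S$ has no
local realization.
\end{proof}

\begin{remark}
The choice of a boundary point cannot be avoided. On the homogeneous tree of
order $q\ge2$ the adjacency operator $A$ has norm $2\sqrt q$. Thus
$zA/(2\sqrt q)$ is a Schur multiplier invariant under all automorphisms. A local
system with the same invariance would send signals of equal norm, at most
$(q+1)^{-1/2}$, from a unit input into the $q+1$ adjacent wires. The same bound
would hold for its output maps. Its one-step coefficient between neighbors would
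then have modulus at most $1/(q+1)$, which is less than $1/(2\sqrt q)$. So this
isotropic multiplier has no isotropic local realization, although by Theorem
\ref{tree} it has one that respects the ordering of the tree used in
\cite{BNW,ADV}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agler} J. Agler, \emph{On the representation of certain holomorphic
functions defined on a polydisc}, Oper. Theory Adv. Appl. \textbf{48} (1990),
47--66.

\bibitem{ADV} D. Alpay, A. Dijksma and D. Volok, \emph{Schur multipliers and de
Branges--Rovnyak spaces: the multiscale case}, arXiv preprint, May 2006.

\bibitem{Ando} T. And\^o, \emph{On a pair of commutative contractions}, Acta
Sci. Math. (Szeged) \textbf{24} (1963), 88--90.

\bibitem{ANW} P. Arrighi, V. Nesme and R. Werner, \emph{Unitarity plus causality
implies localizability}, arXiv:0711.3975.

\bibitem{BSV} J. A. Ball, C. Sadosky and V. Vinnikov, \emph{Scattering systems
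with several evolutions and multidimensional input/state/output systems},
Integral Equations Operator Theory \textbf{52} (2005), 323--393.

\bibitem{BV} B. Bamieh and P. G. Voulgaris, \emph{A convex characterization of
distributed control problems in spatially invariant systems with communication
constraints}, Systems Control Lett. \textbf{54} (2005), 575--583.

\bibitem{BNW} A. Benveniste, R. Nikoukhah and A. S. Willsky, \emph{Multiscale
system theory}, IEEE Trans. Circuits Systems I \textbf{41} (1994), 2--15.

\bibitem{BK} K. Bickel and G. Knese, \emph{Canonical Agler decompositions and
transfer function realizations}, arXiv:1312.0177.

\bibitem{dBR} L. de Branges and J. Rovnyak, \emph{Square summable power series},
Holt, Rinehart and Winston, New York, 1966.

\bibitem{DT} J. Deng and G. Tian, \emph{Property A and the identification of the
maximal and reduced uniform Roe algebras}, arXiv:2611.20074.

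\bibitem{DV} P. Dewilde and A.-J. van der Veen, \emph{Time-varying systems and
computations}, Kluwer, Boston, 1998.

\bibitem{Elek} G. Elek, \emph{Uniform local amenability implies Property A},
arXiv:1912.00806.

\bibitem{ES} P. Erd\H os and H. Sachs, \emph{Regul\"are Graphen gegebener
Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ.
Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963), 251--257.

\bibitem{Hartz} M. Hartz, \emph{On von Neumann's inequality on the polydisc},
arXiv:2311.14548.

\bibitem{HR} N. Higson and J. Roe, \emph{Amenable group actions and the Novikov
conjecture}, J. Reine Angew. Math. \textbf{519} (2000), 143--153.

\bibitem{JN} A. Joki\'c and I. Naki\'c, \emph{On structured Lyapunov functions
and dissipativity in interconnected LTI systems}, arXiv:1905.05854.

\bibitem{Knese} G. Knese, \emph{Testing von Neumann inequalities with nilpotent
matrices}, arXiv:2501.15671.

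\bibitem{Kun} G. Kun, \emph{Expanders have a spanning Lipschitz subgraph with
large girth}, arXiv:1303.4982.

\bibitem{LS} U. Lang and T. Schlichenmaier, \emph{Nagata dimension,
quasisymmetric embeddings, and Lipschitz extensions}, arXiv:math/0410048.

\bibitem{LKR} L. Lessard, M. Kristalny and A. Rantzer, \emph{On structured
realizability and stabilizability of linear systems}, arXiv:1212.1839.

\bibitem{Liu} C.-H. Liu, \emph{Assouad--Nagata dimension of minor-closed
metrics}, arXiv:2308.12273.

\bibitem{LKWT} M. R. Luettgen, W. C. Karl, A. S. Willsky and R. R. Tenney,
\emph{Multiscale representations of Markov random fields}, IEEE Trans. Signal
Process. \textbf{41} (1993), 3377--3396.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, \emph{Interlacing
families I: Bipartite Ramanujan graphs of all degrees}, Ann. of Math. (2)
\textbf{182} (2015), 307--325.

\bibitem{Parrott} S. Parrott, \emph{Unitary dilations for commuting
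contractions}, Pacific J. Math. \textbf{34} (1970), 481--490.

\bibitem{Var} N. Th. Varopoulos, \emph{On an inequality of von Neumann and an
application of the metric theory of tensor products to operators theory}, J.
Funct. Anal. \textbf{16} (1974), 83--100.

\bibitem{vN} \emph{Von Neumann inequality cannot hold up to a universal constant
for commuting triples}, preprint, arXiv:2612.33651.

\bibitem{Yu} G. Yu, \emph{The coarse Baum--Connes conjecture for spaces which
admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139}
(2000), 201--240.

\end{thebibliography}
\end{document}
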